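\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Z}{\mathsf{0}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\Nat}{\mathsf{N}}
\newcommand{\Suc}{\mathrm{Suc}}
\newcommand{\IND}{\mathrm{IND}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\Desc}{\mathrm{Desc}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\ok}{\mathrm{ok}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
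\newcommand{\LKID}{\mathsf{LKID}}
\newcommand{\CLKID}{\mathsf{CLKID}^{\omega}}

\title{Clause Set Cycles with Several Parameters\\ and Induction Schemata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clause set cycle refutes a clause set by infinite descent on a parameter. With one parameter such refutations are known to be simulated by $\exists_1$ induction. We determine what happens with several parameters. If no parameter is ever copied, then $\forall_2$ induction suffices. If parameters may be copied, then no induction schema suffices: for every $k$ we give a Horn clause set cycle with $k+1$ parameters that is consistent with all instances of \emph{all} axiom schemata of arity at most $k$ that are true in the natural numbers. Hence every additional parameter adds strength. Moreover, the equivalence of cyclic and inductive proofs, conjectured by Brotherston and Simpson and refuted by Berardi and Tatsuta, cannot be restored by any finite set of sound schemata. We also show that two parameters exceed full induction with Skolem symbols, and we give five Horn clauses that are unsatisfiable over the natural numbers but have no cyclic refutation.
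\end{abstract}

\noindent\emph{Keywords:} inductive theorem proving, cyclic proofs, axiom schemata, generic structures.

\section{Introduction}

Reasoning about loops and recursive programs requires induction, and the hard part of automating it is to find the induction formula. Methods based on cycles try to avoid this choice. They derive consequences from a hypothetical counterexample and stop once these consequences describe a smaller counterexample. The n-clause calculus of Kersani and Peltier \cite{KP13} works in this way, and so does the prover Cyclist \cite{BGP12}. To learn what such a method can and cannot prove, one compares it with a theory of induction.

Hetzl and Vierling \cite{HV20} made this comparison for clause set cycles, an abstraction of the n-clause calculus in which the descent takes place on a single parameter. They proved that $\exists_1$ induction simulates every such refutation and that open induction does not. They later characterized the formalism by an induction rule \cite{HV22}. The first question in the conclusion of \cite{HV20} concerns several parameters: how much strength is gained, and which form of induction accounts for it?

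The same question is central for cyclic proofs, where several terms descend at once. Brotherston and Simpson \cite{BS11} conjectured that their cyclic calculus $\CLKID$ proves the same sequents as the calculus $\LKID$ with an explicit induction rule. This is true in the presence of arithmetic \cite{Sim17,BT17}, where even the quantifier complexity can be controlled \cite{Das20,BSS25}; a recent translation in an abstract setting is given in \cite{GO26}. In general it is false. Berardi and Tatsuta \cite{BT19} showed that a statement about a hydra with two heads has a cyclic proof but no proof in $\LKID$. Their theorem concerns one particular axiom schema. It leaves open the possibility that this schema is simply the wrong one, and that double induction, or the hydra principle itself, or some finite stock of such principles accounts for all cycles.

We prove that there is no such stock. Consider all axiom schemata that are true in the natural numbers and whose predicate variables have at most $k$ arguments, and allow arbitrary first-order formulas in their instances. Our main result, Theorem~\ref{thm:main}, is that this theory fails to refute a clause set cycle with $k+1$ parameters. The bound is exact, since the theory does simulate every cycle with $k$ parameters. The case $k=1$ already strengthens the theorem of Berardi and Tatsuta from the induction schema to all true unary schemata. The general case shows that no finite set of sound schemata can replace the global soundness condition of cyclic proofs.

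Our clause sets are the versions with more heads of the hydra of \cite{BT19}, but the countermodel is different. It is a generic relation, described by extension axioms in the tradition of \cite{Fag76,CP98}. The main observation is that quantifier elimination for this relation never increases the number of variables in an atom. A schema of small arity therefore sees only a part of the relation, and that part can be reproduced on the natural numbers. Separations by arity are familiar from finite model theory \cite{Gro96}; we use no result from that literature.

Section~\ref{sec:cycles} defines cycles with several parameters and shows that $\forall_2$ induction simulates those that never copy a parameter. Section~\ref{sec:generic} develops the generic relation. In Section~\ref{sec:schemata} we deduce the main theorem, and we show that, conversely, there is a true unary schema that no number of parameters can reach. Section~\ref{sec:cases} applies these results to cyclic proofs and to saturation provers. For the latter we prove that two parameters are beyond induction even when induction formulas may contain Skolem symbols.

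\section{Cycles with Several Parameters and $\forall_2$ Induction}\label{sec:cycles}

We use classical first-order logic with equality and one sort. Every language $L$ contains a constant $\Z$ and a unary function symbol $\s$, and $\overline n$ is the term $\s^n\Z$. A structure is \emph{standard} if it is an expansion of $(\NN,0,\s)$. Definitions of sets in a structure may always use elements of the structure as constants. The theory $\Suc$ has the axioms
\[
\forall x\; \s x\neq \Z,\qquad \forall x\,\forall y\,(\s x=\s y\to x=y),\qquad \forall x\,(x=\Z\vee\exists y\; x=\s y).
\]
The induction axiom for $\psi(x,\vec z)$ is the universal closure of
\[
\psi(\Z,\vec z)\wedge\forall x\,(\psi(x,\vec z)\to\psi(\s x,\vec z))\to\forall x\,\psi(x,\vec z).
\]
We write $\IND(L)$ for the set of these axioms. Its restriction to formulas with a prefix $\forall^*\exists^*$ is $I\forall_2(L)$.

A \emph{clause} is a disjunction of literals in which some variables are universally quantified. A \emph{clause set} is a finite conjunction of clauses, and its free variables are its \emph{parameters}. In \cite{HV20} a clause set $S(\eta)$ is called a cycle if $S(\Z)\models\bot$ and $S(\s\eta)\models S(\eta)$. With several parameters we have to say how each new parameter arises from the old ones. For this we use the trace condition of \cite{BS11}, also known as size-change termination \cite{LJB01}.

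\begin{defi}\label{def:graph}
Consider a finite directed multigraph in which each edge $e$ has a \emph{label}, that is, a finite set of triples $(i,j,d)$ with $1\le i,j\le k$ and $d\in\NN$. Let $\Delta_e(\vec x,\vec y)$ be the conjunction of the equations $x_i=\s^d y_j$ over the triples of $e$.

A \emph{trace} on an infinite path $e_0e_1\dots$ is a sequence of triples $(i_n,i_{n+1},d_n)$, one from the label of $e_n$ for each sufficiently large $n$. It is \emph{progressing} if $d_n>0$ infinitely often. The graph is a \emph{descent graph with $k$ parameters} if every infinite path has a progressing trace.
\end{defi}

Thus $(i,j,d)$ says that the new $j$-th parameter is the old $i$-th parameter minus $d$. Every subgraph of a descent graph is a descent graph.

\begin{defi}\label{def:cycle}
A \emph{clause set cycle with $k$ parameters} consists of a descent graph with $k$ parameters and a clause set $S_v(\eta_1,\dots,\eta_k)$ for each node $v$, such that
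\[
\Suc,\ S_v(\vec\eta)\ \models\ \bigvee_{e\colon v\to w}\exists\vec y\,\bigl(\Delta_e(\vec\eta,\vec y)\wedge S_w(\vec y)\bigr)\qquad\text{for all }v.
\]
It \emph{refutes} a clause set $R$ if $\Suc,R\models\bigvee_v\exists\vec y\,S_v(\vec y)$.
\end{defi}

The cycles and refutations of \cite{HV20} are special cases, with one node and one edge labelled $\{(1,1,1)\}$. Our definition is deliberately liberal, which strengthens the upper bounds. The cycles used for lower bounds will need only entailments $S(\vec t)\models\bot$ and $S(\vec t)\models S(\vec u)$ in pure logic.

\begin{exa}
Let $S(\eta_1,\eta_2)$ consist of the clauses
\[
\PP(\eta_1,\eta_2),\qquad \forall y\,\neg\PP(\Z,y),\qquad \forall x\,\forall y\,(\PP(\s x,y)\to\PP(y,x)).
\]
Then $S(\Z,\eta_2)\models\bot$ and $S(\s\eta_1,\eta_2)\models S(\eta_2,\eta_1)$. We take one node and one edge labelled $\{(1,2,1),(2,1,0)\}$. Each trace progresses at every second step, so $S$ is a cycle with two parameters.
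\end{exa}

We want to compare cycles with all conceivable induction principles at once. The following notion is in the spirit of Parikh's schematic systems \cite{Par73}.

\begin{defi}
A \emph{schema} is a first-order sentence $\sigma$ built from $\Z$, $\s$ and predicate variables $X_1,\dots,X_m$. Its \emph{arity} is the largest arity of an $X_i$. It is \emph{true} if it holds in $(\NN,0,\s)$ under every interpretation of the $X_i$. An \emph{$L$ instance} of $\sigma$ is obtained by substituting $L$ formulas $\varphi_i(\vec x,\vec z)$ for the $X_i(\vec x)$ and closing universally over $\vec z$. The theory $\TS_k(L)$ consists of all $L$ instances of all true schemata of arity at most $k$.
\end{defi}

The theory $\TS_1(L)$ contains $\Suc$, $\IND(L)$, induction with any step width, and mutual induction. Double induction belongs to $\TS_2(L)$. Schematic inference rules are covered too, provided that they preserve truth in each standard structure: such a rule amounts to the schema stating that its premises, with their eigenvariables quantified, imply its conclusion.

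Let $G$ be a descent graph and $M\models\Suc$. Sets $X_v\subseteq M^k$ form a \emph{descending family} for $G$ if for every $v$ and $\vec a\in X_v$ there are an edge $e\colon v\to w$ and a tuple $\vec b\in X_w$ with $\Delta_e(\vec a,\vec b)$. The \emph{descent schema} $\delta_G$ states that if the $X_v$ form a descending family, then they are all empty. We let $\Desc(L)$ be $\Suc$ together with all $L$ instances of all descent schemata.

The schema $\delta_G$ has arity $k$. It is true, because a nonempty descending family in $\NN$ yields an infinite path, and the values along a progressing trace on that path would decrease forever. The clause sets of a cycle define a descending family in every model of $\Suc$. We therefore have:

\begin{prop}\label{prop:upper}
If an $L$ clause set $R$ is refuted by a cycle with $k$ parameters, then $\Desc(L)\vdash\neg R$ and $\TS_k(L)\vdash\neg R$.
\end{prop}

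For many cycles ordinary induction is enough. Call a cycle \emph{copy-free} if distinct triples of a label always differ both in their first and in their second component. Such injective trace relations are also studied in \cite{BLO26}. The next proof uses the familiar idea of listing traces by age and unwinding a cycle into nested inductions; compare \cite{SD03}.

\begin{thm}\label{thm:copyfree}
If an $L$ clause set $R$ is refuted by a copy-free cycle with any number of parameters, then $\Suc+I\forall_2(L)\vdash\neg R$.
\end{thm}

\begin{proof}
Let $M\models\Suc+I\forall_2(L)$. We show that every descending family for a copy-free graph $G$ is empty if it is definable by universal formulas.

We may assume that $j\le i$ for each triple $(i,j,d)$. To arrange this, replace each node $v$ by the nodes $(v,\pi)$, where $\pi$ ranges over the permutations of $\{1,\dots,k\}$, and permute the coordinates of $X_v$ accordingly. Given $\pi$ and an edge $v\to w$, list the triples of the edge as $(i_l,j_l,d_l)$, $l=1,\dots,r$, with $\pi(i_1)<\dots<\pi(i_r)$. Choose $\pi'$ with $\pi'(j_l)=l$, and draw an edge $(v,\pi)\to(w,\pi')$ with the triples $(\pi(i_l),l,d_l)$. Paths of the new graph project to paths of $G$ with the same traces up to renaming, so it is a descent graph.

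We now use induction on the total number of nodes and edges of $G$. Let $C$ be a strongly connected component that no edge leaves. It suffices to show that $X_v=\emptyset$ for $v\in C$, since we can then delete $C$. This is clear if $C$ has no edge. Otherwise take an infinite path that uses every edge of $C$ infinitely often. The position of a progressing trace on it never increases, so it is eventually equal to some $j$. Hence every edge $e$ of $C$ has a triple $(j,j,d_e)$, and $d=\max_e d_e$ is positive.

For $a\in M$ and $v\in C$ put $Y^a_v=\{\vec x\in X_v\mid x_j=a\}$. Suppose that the family $Y^b$ is empty whenever $a=\s^l b$ with $1\le l\le d$. Then $Y^a$ is a descending family for the graph obtained from $C$ by deleting the edges with $d_e>0$. So $Y^a$ is empty by the induction hypothesis. Together with $\Suc$, this gives the base case and the step case for the formula
\[
\psi(a)\ :=\ \bigwedge_{v\in C}\ \bigwedge_{0\le l<d}\forall\vec x\,\bigl(\s^l x_j=a\to\neg X_v(\vec x)\bigr).
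\]
This formula is equivalent to a $\forall_2$ formula. Thus $\psi$ holds everywhere, and $X_v=\emptyset$ for $v\in C$.
\end{proof}

\section{Hydras and Generic Relations}\label{sec:generic}

We turn to cycles that copy parameters. Throughout this section $K\ge2$ is fixed, and $L_K$ consists of $\Z$, $\s$, a predecessor symbol $\p$, and a predicate symbol $\B$ of arity $K$. The symbol $\p$ is used only in the analysis.

\begin{defi}
A \emph{pattern} is a tuple $\vec t=(t_1,\dots,t_K)$ in which each $t_i$ is either a numeral $\overline 0,\dots,\overline{K-1}$ or the term $\s^K z_i$. In the second case the index $i$ is \emph{high}. A pattern without high indices is \emph{final}. For any other pattern let $\pi(i)=i$ if $i$ is high, let $\pi(i)$ be the least high index otherwise, and put
\[
t'_i=\s^{K-i}z_{\pi(i)}\qquad(1\le i\le K).
\]
The clause set $C_K$ consists of $\neg\B(\vec t)$ for each final pattern and $\forall\vec z\,(\B(\vec t)\to\B(\vec t'))$ for each other pattern. The \emph{hydra} is the Horn clause set $H_K(\vec\eta)=C_K\wedge\B(\vec\eta)$.
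\end{defi}

In each step the $i$-th head shrinks by $i$, and a head that has become too short is first replaced by a copy of a long one. Apart from $\B(\eta_1,\eta_2)$, the clauses of $H_2$ are, for $a,b\in\{0,1\}$,
\[
\neg\B(\overline a,\overline b),\quad \B(\s\s x,\s\s y)\to\B(\s x,y),\quad \B(\overline a,\s\s y)\to\B(\s y,y),\quad \B(\s\s x,\overline b)\to\B(\s x,x).
\]
Up to small changes, this is the negation of the statement of \cite{BT19}.

\begin{lem}\label{lem:hydra}
The clause set $H_K$ is refuted by a cycle with $K$ parameters.
\end{lem}

\begin{proof}
We have $H_K(\vec t)\models\bot$ for final patterns and $H_K(\vec t)\models H_K(\vec t')$ for the others. Over $\Suc$ every tuple is an instance of a pattern. Take a single node with the clause set $H_K$. For each pattern that is not final take an edge labelled $\{(\pi(i),i,i)\mid 1\le i\le K\}$. On every edge each new parameter descends strictly from an old one. So an infinite path carries arbitrarily long finite traces that start at its beginning and progress at every step. By K\H{o}nig's lemma it carries an infinite one.
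\end{proof}

Let $T_0$ be the theory of $(\NN,0,\s,\p)$, where $\p0=0$. It has quantifier elimination. Its models consist of $\NN$ and any number of copies of $\ZZ$, and $\NN$ is an elementary substructure of each of them. We call $\NN$ and these copies \emph{blocks}. Within a block we use the natural order, distance and notation $a\pm n$. Elements of different blocks have infinite distance. A term contains at most one variable, and the value of a term of depth at most $w$ lies within distance $w$ of the value of its variable or constant.

In a model $M$ of $T_0$ define $h\colon M^K\to M^K$ as follows. The map $h$ fixes final tuples, and it sends each instance of another pattern $\vec t$ to the corresponding instance of $\vec t'$. For each $n$ the relation $h^n\vec x=\vec y$ is defined by a quantifier-free formula without $\B$. Over $T_0$, the clauses $C_K$ say that $\B$ contains no final tuple and is closed under $h$.

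A tuple is \emph{$w$-scattered over} a set $F$ if its $K$ entries have distance greater than $w$ from one another and from all elements of $F$.

\begin{lem}\label{lem:orbit}
Let $M\models T_0$ and $\vec a\in M^K$.
\begin{enumerate}
\item If all entries of $\vec a$ are standard, then $h^n\vec a$ is final for some $n$.
\item If $\vec a$ has an entry in a nonstandard block $Z$, then so does every $h^n\vec a$. Each entry of $h^n\vec a$ is obtained from an entry of $\vec a$ by subtracting a number between $n$ and $Kn$.
\item If $\vec a$ has a nonstandard entry, $w\in\NN$ and $F\subseteq M$ is finite, then $h^n\vec a$ is $w$-scattered over $F$ for all sufficiently large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\vec a$ is not final, each entry of $h\vec a$ is obtained from an entry of $\vec a$ by subtracting a number between $1$ and $K$. A nonstandard entry is high, so it stays in its block. This gives (1) and (2). In (3) the largest standard entry, as long as there is one, decreases at every step. So eventually all entries are nonstandard. From then on each step subtracts $i$ from the $i$-th entry. As these speeds are positive and distinct, the claim follows.
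\end{proof}

We now describe a relation $\B$ that satisfies $C_K$ and is otherwise as random as possible. Let $\far_r(\vec x,y)$ be a quantifier-free formula stating that $y$ has distance greater than $r$ from $\Z$ and from every $x_i$. For each quantifier-free formula $\theta(\vec x,y)$ without $\B$ there is a quantifier-free formula $\theta^\infty(\vec x)$ without $\B$ such that
\begin{equation}\label{eq:far}
T_0\vdash\far_r(\vec x,y)\to(\theta(\vec x,y)\leftrightarrow\theta^\infty(\vec x))
\end{equation}
whenever $r$ is at least twice the depth of the terms of $\theta$. Indeed, for such $y$ an equation with $y$ on exactly one side is false, and an equation with $y$ on both sides has a fixed truth value.

A \emph{request} is a pair $(E^+,E^-)$ of finite sets of $K$-tuples of terms in variables $\vec x,y$, such that every tuple contains $y$. If $w$ is the maximal depth of these terms, we put
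\[
\mathrm{clash}(\vec x,y):=\bigvee_{\vec t\in E^+}\ \bigvee_{\vec u\in E^-}\ \bigvee_{n\le 2w}h^n\vec t=\vec u,
\qquad
\ok(\vec x):=(\neg\mathrm{clash})^\infty.
\]

\begin{lem}\label{lem:ok}
Let $M\models T_0$, let $\ok(\vec a)$ hold, and let $b$ lie in a block that contains neither $0$ nor an entry of $\vec a$. Then $h^n\vec t(\vec a,b)\ne\vec u(\vec a,b)$ for all $\vec t\in E^+$, $\vec u\in E^-$ and $n\in\NN$.
\end{lem}

\begin{proof}
For $n\le2w$ this holds by \eqref{eq:far}. Let $n>2w$. By Lemma~\ref{lem:orbit}(2), all entries of $h^n\vec t(\vec a,b)$ in the block of $b$ are below $b-w$. But $\vec u(\vec a,b)$ has an entry in that block which is at least $b-w$.
\end{proof}

\begin{defi}
The theory $T_K$ consists of $T_0$, $C_K$, and the \emph{extension axioms}
\[
\forall\vec x\,\Bigl(\ok(\vec x)\to\exists y\,\Bigl(\far_r(\vec x,y)\wedge\bigwedge_{\vec t\in E^+}\B(\vec t)\wedge\bigwedge_{\vec u\in E^-}\neg\B(\vec u)\Bigr)\Bigr)
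\]
for all requests and all $r$. The list $\vec x$ may include variables that do not occur in the request.
\end{defi}

\begin{lem}\label{lem:embed}
Every model of $T_0+C_K$ embeds into a model of $T_K$. The theory $T_K$ is consistent and proves $\exists\vec\eta\,H_K(\vec\eta)$.
\end{lem}

\begin{proof}
Let $M\models T_0+C_K$, and let a request and a tuple $\vec a$ with $\ok(\vec a)$ be given. Add a new block containing an element $b$, and add to $\B$ all tuples $h^n\vec t(\vec a,b)$ with $\vec t\in E^+$ and $n\in\NN$. These tuples have an entry in the new block, so they are neither final nor in $M^K$. We obtain a model of $T_0+C_K$ that extends $M$. By Lemma~\ref{lem:ok}, $b$ is a witness for the request for every $r$. Witnesses remain witnesses in further extensions, so the union of a suitable chain is a model of $T_K$.

For consistency, start with $\NN$ and $\B=\emptyset$. The request with $E^+=\{(y,\dots,y)\}$ and $E^-=\emptyset$ shows that $\B$ is nonempty in every model of $T_K$.
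\end{proof}

The next proposition shows that $T_K$ has quantifier elimination, and it records how much of $C_K$ the elimination uses. Add finitely many constants $\vec c$ to the language. A $K$-tuple of terms is \emph{narrow} if it contains at most $K-1$ distinct variables; constants are not counted. A formula is \emph{narrow} if the argument tuple of each of its $\B$ atoms is narrow. A \emph{flow axiom} is the universal closure of a formula
\[
\B(\vec t)\wedge h^n\vec t=\vec u\to\B(\vec u),
\]
where $\vec t$ and $\vec u$ are tuples of terms. All flow axioms follow from $T_K$. Let $T_K^-$ consist of $T_0$, the extension axioms, and the flow axioms in which $\vec u$ is narrow. Thus $T_K\vdash T_K^-$.

Recall that a theory \emph{eliminates $\exists^\infty$} if for every formula $\varphi(\vec x,y)$ there is a bound on the size of the finite solution sets of $\varphi(\vec a,y)$ in its models.

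\begin{prop}\label{prop:qe}\leavevmode
\begin{enumerate}
\item The theory $T_K$ has quantifier elimination and eliminates $\exists^\infty$.
\item Over $T_K^-$ every narrow formula is equivalent to a narrow quantifier-free formula.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to eliminate the quantifier from $\exists y\,\varphi(\vec x,y)$, where $\varphi$ is a conjunction of literals that all contain $y$. Here $\vec x$ lists the other variables and the constants $\vec c$. Write
\[
\varphi=\theta\wedge\bigwedge_{\vec t\in E^+}\B(\vec t)\wedge\bigwedge_{\vec u\in E^-}\neg\B(\vec u),
\]
where $\theta$ does not contain $\B$. Choose $r$ so that \eqref{eq:far} applies to $\theta$ and to $\mathrm{clash}$. Let $\tau$ range over the terms $\s^i z$ and $\p^i z$ with $i\le r$, where $z$ is $\Z$ or an entry of $\vec x$. We claim that
\begin{equation}\label{eq:qe}
\exists y\,\varphi(\vec x,y)\ \leftrightarrow\ \bigvee_\tau\varphi(\vec x,\tau)\ \vee\ \bigl(\theta^\infty(\vec x)\wedge\ok(\vec x)\bigr).
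\end{equation}
The direction from right to left follows from an extension axiom and \eqref{eq:far}. For the other direction consider a witness $y$. If $\far_r(\vec x,y)$ fails, then $y$ is the value of some $\tau$. Otherwise $\theta^\infty$ holds. Moreover the flow axioms for $\vec t\in E^+$ and $\vec u\in E^-$ exclude a clash, so $\ok$ holds as well.

This proves quantifier elimination for $T_K$. If $\varphi$ is narrow, then only axioms of $T_K^-$ were used. Substituting $\tau$ for $y$ does not increase the number of distinct variables in an atom, so the right-hand side of \eqref{eq:qe} is narrow again. This proves (2).

Finally, suppose that $\varphi(\vec a,y)$ has more than $(2r+1)(|\vec x|+1)$ solutions. Then one of them is far, so $\theta^\infty(\vec a)\wedge\ok(\vec a)$ holds. We can apply the extension axioms repeatedly, each time adding the solutions already found to the list $\vec a$. So there are infinitely many solutions. By quantifier elimination, such a bound exists for every formula.
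\end{proof}

By Lemma~\ref{lem:orbit}(1), $\B$ is empty in every standard model of $C_K$. So $T_K$ has no standard model. The situation is different for $T_K^-$. An orbit of $h$ may be cut off once its entries have drifted apart, because narrow atoms can no longer see it.

\begin{prop}\label{prop:standard}
Let $M$ be a model of $T_K$ with an interpretation of $\vec c$, and let $\rho$ be a quantifier-free sentence that is true in $M$. For every finite $\Gamma\subseteq T_K^-$ there is a model of $\Gamma+\rho$ that expands $(\NN,0,\s,\p)$.
\end{prop}

\begin{proof}
Let $w$ bound the depth of the terms in the tuples $\vec u$ of the flow axioms in $\Gamma$, and let $n_0\ge1$ bound their exponents $n$. In a model of $T_0$ with an interpretation of $\vec c$, call a tuple \emph{visible} if it is not $2w$-scattered over $\{0\}\cup\vec c$. Every value of a narrow tuple of terms of depth at most $w$ is visible. Indeed, either one of its $K$ terms is closed, or two of them contain the same variable.

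Let $\cl(\vec a)$ be the least set that contains $\vec a$ and contains, with each $\vec b$, all visible tuples $h^n\vec b$ with $n\le n_0$. For $m\ge1$ let $\mathrm{gap}_m(\vec a)$ state that $h^n\vec a$ is invisible whenever $m\le n<m+n_0$. This is a formula without $\B$. Steps of length at most $n_0$ cannot cross such a gap, so
\begin{equation}\label{eq:gap}
\mathrm{gap}_m(\vec a)\quad\text{implies}\quad\cl(\vec a)\subseteq\{h^n\vec a\mid n<m\}.
\end{equation}
If $\vec a$ has a nonstandard entry, then $\mathrm{gap}_m(\vec a)$ holds for all large $m$ by Lemma~\ref{lem:orbit}(3).

\emph{Interpreting the constants.} Let $F^+$ and $F^-$ be the argument tuples of those $\B$ atoms of $\rho$ that are true and false in $M$, respectively. By Lemma~\ref{lem:orbit}(1), each tuple in $F^+$ has a nonstandard entry in $M$. Hence, for some $m$, the following hold in $M$:
\begin{itemize}
\item $\mathrm{gap}_m(\vec t)$ for all $\vec t\in F^+$;
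\item $h^n\vec t\ne\vec u$ for all $\vec t\in F^+$, $\vec u\in F^-$ and $n<m$.
\end{itemize}
These statements, together with the truth values in $M$ of the equations in $\rho$, form a single condition on $\vec c$ without $\B$. Since $\NN$ is an elementary substructure of $M$ in the language of $T_0$, the condition is satisfied by some natural numbers. We interpret $\vec c$ by these numbers from now on.

Call a pair $(Y^+,Y^-)$ of disjoint finite subsets of $\NN^K$ an \emph{approximation} if $\cl(\vec a)\subseteq Y^+$ for all $\vec a\in Y^+$. By \eqref{eq:gap}, the union of the sets $\cl(\vec t)$ for $\vec t\in F^+$ and the set of values of $F^-$ form an approximation. This is our first approximation.

\emph{Meeting a request.} Let $(Y^+,Y^-)$ be an approximation. Consider an extension axiom and natural numbers $\vec a$ with $\ok(\vec a)$. Take a nonstandard element $b$ in some model of $T_0$. By Lemmas~\ref{lem:orbit} and~\ref{lem:ok} there is an $m$ such that, for all $\vec t\in E^+$, $\vec u\in E^-$ and $n<m$,
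\begin{itemize}
\item $\far_r(\vec a,b)$ and $\mathrm{gap}_m(\vec t(\vec a,b))$;
\item $h^n\vec t(\vec a,b)\notin Y^-$ and $h^n\vec t(\vec a,b)\neq\vec u(\vec a,b)$;
\item $\vec u(\vec a,b)\notin Y^+$.
\end{itemize}
This is a single condition on $b$ without $\B$, and all its constants are natural numbers. So it is also satisfied by some $b'\in\NN$. Add the sets $\cl(\vec t(\vec a,b'))$ to $Y^+$ and the tuples $\vec u(\vec a,b')$ to $Y^-$. By \eqref{eq:gap} the result is again an approximation.

\emph{The model.} There are countably many pairs of an extension axiom and a tuple $\vec a$. Treat them one after another, starting from the first approximation, and let $\B$ be the union of the sets $Y^+$. Then $\B$ is disjoint from all the sets $Y^-$. So the extension axioms hold, and the atoms of $\rho$ have the same truth values as in $M$. For a flow axiom in $\Gamma$, suppose that $\B(\vec t)$ and $h^n\vec t=\vec u$ hold under some assignment. The value of $\vec u$ is visible and $n\le n_0$, so this value lies in $\cl(\vec t)\subseteq\B$. The axioms of $T_0$ hold in $\NN$ by definition.
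\end{proof}

\section{Clause Set Cycles and Schemata}\label{sec:schemata}

The two propositions of the previous section combine as follows.

\begin{prop}\label{prop:ts}
Every model of $T_K$ satisfies $\TS_{K-1}(L_K)$.
\end{prop}

\begin{proof}
Suppose that an instance of a true schema $\sigma$ of arity at most $K-1$ fails in a model $M$ of $T_K$. By Proposition~\ref{prop:qe}(1) we may assume that the substituted formulas $\varphi_i(\vec x,\vec z)$ are quantifier-free. Name by constants $\vec c$ values of $\vec z$ for which the instance fails. Let $\sigma'$ be the result of substituting $\varphi_i(\vec x,\vec c)$ for $X_i(\vec x)$ in $\sigma$. Then $\sigma'$ is false in $M$.

The sentence $\sigma'$ is narrow. Indeed, each of its $\B$ atoms comes from an atom $X_i(\vec t)$ with at most $K-1$ arguments, and each argument contains at most one variable. By Proposition~\ref{prop:qe}(2) and compactness, there are a quantifier-free sentence $\rho$ and a finite $\Gamma\subseteq T_K^-$ with $\Gamma\vdash\rho\leftrightarrow\neg\sigma'$. Since $M\models\Gamma$, the sentence $\rho$ is true in $M$. By Proposition~\ref{prop:standard} there is a standard model of $\Gamma+\rho$. In this model the formulas $\varphi_i(\vec x,\vec c)$ define relations on $\NN$ that falsify $\sigma$. This contradicts the truth of $\sigma$.
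\end{proof}

Together with Lemmas~\ref{lem:hydra} and~\ref{lem:embed}, this gives our main result.

\begin{thm}\label{thm:main}
For every $k\ge1$ the Horn clause set $H_{k+1}$ is refuted by a cycle with $k+1$ parameters, and
\[
\TS_k(L_{k+1})\nvdash\neg H_{k+1}(\vec\eta).
\]
\end{thm}

By Proposition~\ref{prop:upper} we obtain:

\begin{cor}\label{cor:hierarchy}
For every $k\ge1$, cycles with $k+1$ parameters refute strictly more clause sets than cycles with $k$ parameters. No finite set of true schemata proves the negation of every clause set that is refuted by a cycle.
\end{cor}

The first statement does not depend on the details of Definition~\ref{def:cycle}. The clause set $H_{k+1}$ stays out of reach if cycles with $k$ parameters may be nested, may use arbitrary first-order formulas, and may descend along any well-founded relation definable from $\Z$ and $\s$. All of this is contained in $\TS_k$. What the hydra exploits is that the order of the natural numbers is not in its language. Once the order is available, $H_K$ is refuted by induction on the largest head, as in \cite{BT19} for $K=2$.

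One may now ask whether cycles, with all numbers of parameters taken together, simulate all true schemata. They fail to do so already for arity one.

\begin{defi}
Let $L_{\mathrm{dir}}=\{\Z,\s,\PP,\QQ\}$. The clause set $R_{\mathrm{dir}}(\eta_1,\eta_2)$ consists of
\[
\PP(\eta_1),\quad\QQ(\eta_2),\quad\forall x\,(\PP(x)\to\PP(\s x)),\quad\forall x\,(\QQ(x)\to\QQ(\s x)),\quad\forall x\,(\neg\PP(x)\vee\neg\QQ(x)).
\]
\end{defi}

Any two natural numbers have a common upper bound, so $R_{\mathrm{dir}}$ has no standard model. Reading $\PP$ and $\QQ$ as predicate variables, we get $\TS_1(L_{\mathrm{dir}})\vdash\neg R_{\mathrm{dir}}$.

\begin{thm}\label{thm:dir}
$\Desc(L_{\mathrm{dir}})\nvdash\neg R_{\mathrm{dir}}(\eta_1,\eta_2)$. In particular, no cycle with any number of parameters refutes $R_{\mathrm{dir}}$.
\end{thm}

\begin{proof}
Let $M$ consist of $\NN$ and two further blocks, which contain elements $a_1$ and $a_2$, respectively. Put $\PP=\{a_1+n\mid n\ge0\}$ and $\QQ=\{a_2+n\mid n\ge0\}$. Then $M\models\Suc+R_{\mathrm{dir}}(a_1,a_2)$.

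With $\p$, $a_1$ and $a_2$ added to the language, $M$ has quantifier elimination. To see this, give each element one of the three colours $\PP$, $\QQ$ and neither. A witness $y$ for a conjunction of literals is either near $0$, $a_1$, $a_2$ or another variable, and is then the value of one of finitely many terms, or it is far from all of these. In the second case all terms in $y$ have the colour of $y$, and the equations are decided as in \eqref{eq:far}. Far elements of each colour always exist, so the quantifier can be eliminated. Every element of $M$ is the value of a closed term.

Now let $(X_v)$ be a definable descending family for a descent graph with $k$ parameters. Choose quantifier-free definitions, and let $r\ge1$ be at least twice the depth of their terms. Assign ordinals to the elements of $M$ by
\[
\rk(n)=n\quad(n\in\NN),\qquad \rk(a_i+n)=\omega+\max(n+kr+1,\,0)\quad(n\in\ZZ).
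\]
Call a tuple \emph{tidy} if none of its entries has rank $\omega$, that is, none lies below $a_1-kr$ or $a_2-kr$. If $x$ is an entry of a tidy tuple and $x=\s^d y$, then $\rk(y)\le\rk(x)$, and the inequality is strict if $d>0$.

We claim that for each $\vec x\in X_v$ there is a tidy $\vec x'\in X_v$ with $\rk(x'_j)\le\rk(x_j)$ for all $j$. Suppose that some entry lies below $a_i-kr$. List $a_i$ and the entries below it in decreasing order. The list has at most $k$ steps, so it has a first gap of size greater than $r$. All entries above this gap are at least $a_i-kr$. Move the entries below the gap into $\NN$, keeping their mutual distances, to a position more than $r$ above $0$ and above all standard entries. Before and after the move, terms in these entries lie outside $\PP\cup\QQ$ and differ from all other terms. Equations between them are unaffected. So the new tuple is still in $X_v$, and no rank has increased. Doing this for $i=1,2$ proves the claim.

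Suppose that some $X_v$ is nonempty. By alternately applying the claim and following an edge, we obtain an infinite path $e_0e_1\dots$ and tidy tuples $\vec x^{\,0},\vec x^{\,1},\dots$. For every triple $(i,j,d)$ of $e_n$ they satisfy $\rk(x^{n+1}_j)\le\rk(x^n_i)$, with strict inequality if $d>0$. A progressing trace then gives an infinite descending sequence of ordinals, which is impossible. Hence $M\models\Desc(L_{\mathrm{dir}})$.
\end{proof}

Thus, for every $k$, refutability by cycles is incomparable with $\TS_k$. The hydras need a predicate of arity at least two, and we expect this to be unavoidable.

\begin{conj}
If $L$ consists of $\Z$, $\s$ and unary predicate symbols, then $\Suc+\IND(L)\vdash\Desc(L)$.
\end{conj}

\section{Cyclic Proofs and Saturation: Two Case Studies}\label{sec:cases}

We first consider the calculi $\LKID$ and $\CLKID$ of \cite{BS11}. Unless stated otherwise, the only inductive predicate is $\Nat$, with the productions $\Nat\Z$ and $\Nat x\Rightarrow\Nat\s x$. The calculus $\LKID$ has an induction rule for $\Nat$. The calculus $\CLKID$ has instead the case rule
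\[
\frac{\Gamma,\,t=\Z\vdash\Delta\qquad\Gamma,\,t=\s y,\,\Nat y\vdash\Delta}{\Gamma,\,\Nat t\vdash\Delta}\qquad(y\text{ fresh}),
\]
and a leaf of a derivation may be linked back to an inner node with the same sequent. Traces follow $\Nat$ atoms in antecedents and progress when they pass from $\Nat t$ to $\Nat y$ in the case rule. Every infinite path must have a tail with an infinitely progressing trace. Both calculi have cut and substitution. Every sequent provable in $\LKID$ is provable in $\CLKID$ \cite{BS11}.

\begin{cor}\label{cor:bs}
Let $\Sigma$ be any set of true schemata of bounded arity, for example a finite set. There is a sequent that has a cut-free proof in $\CLKID$ but no proof in $\LKID$ extended by all instances of $\Sigma$.
\end{cor}

\begin{proof}
Let $K\ge2$ exceed the arities in $\Sigma$, and consider the sequent
\[
C_K,\ \Nat\eta_1,\dots,\Nat\eta_K,\ \B(\vec\eta)\ \vdash\ .
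\]
Apply the case rule up to $K$ times to each parameter, keeping the old $\Nat$ atoms and rewriting with the equations. This leaves one goal for each pattern $\vec t$. A final pattern is closed by a clause of $C_K$. For any other pattern a clause of $C_K$ yields $\B(\vec t')$. Each atom $\Nat t'_i$ is already present, since it was obtained from the atom for $\eta_{\pi(i)}$ by $i\ge1$ progressing steps. After weakening and substitution we link back to the root. The trace condition holds by the argument of Lemma~\ref{lem:hydra}.

Now take a model of $T_K$ and interpret $\Nat$ by its whole domain. By Proposition~\ref{prop:ts}, it satisfies all induction axioms and all instances of $\Sigma$. So it satisfies every sequent provable in the extension of $\LKID$. By Lemma~\ref{lem:embed} it does not satisfy the sequent above.
\end{proof}

A schema that mentions $\Nat$ and is sound for the standard semantics of \cite{BS11} becomes a true schema when $\Nat$ is read as the whole domain. So the corollary covers such schemata too.

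Theorem~\ref{thm:dir} gives an unprovability result for cyclic proofs with arbitrary cuts. Berardi and Tatsuta \cite{BT19} showed that adding an inductive predicate to $\LKID$ need not be conservative. Their witness has a cyclic proof in the original language. The following shows that $\CLKID$ is not conservative either.

\begin{cor}\label{cor:noncons}
The sequent $R_{\mathrm{dir}}(\eta_1,\eta_2),\Nat\eta_1,\Nat\eta_2\vdash$ has no proof in $\CLKID$. It becomes provable when an inductive predicate $\le$ with the productions $x\le x$ and $x\le y\Rightarrow x\le\s y$ is added.
\end{cor}

\begin{proof}
Let $M$ be the model from Theorem~\ref{thm:dir}, with $\Nat$ interpreted by its domain. We show that every sequent with a cyclic proof is true in $M$. Enumerate the $\Nat$ atoms in each antecedent of the proof, and let $k\ge1$ bound their number. Draw an edge from each conclusion to each of its premises, and an edge for each backward link. Give an edge the triple $(i,j,d)$ if a trace may pass along it from the $i$-th to the $j$-th atom, with $d=1$ for a progressing step and $d=0$ otherwise. By the trace condition this is a descent graph.

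Let $X_v$ be the set of $k$-tuples that begin with the values of the arguments of the $\Nat$ atoms of $v$ under some assignment falsifying $v$. An assignment that falsifies the conclusion of a rule can be turned into one that falsifies a premise. Values are preserved along traces, except that a progressing step replaces a value by its predecessor. This is the local soundness argument of \cite{BS11}; for the case rule it uses the last axiom of $\Suc$. So the $X_v$ form a definable descending family, and they are empty.

For the second statement we argue in $\LKID$. Induction on $\le$ shows that $\PP$ and $\QQ$ are closed upwards, and that $x\le y$ implies $x=y\vee\s x\le y$. Induction on $\Nat$ gives first $\Z\le y$ and then $x\le y\vee y\le x$, for $x,y$ in $\Nat$. Hence $\eta_1$ or $\eta_2$ lies in both $\PP$ and $\QQ$.
\end{proof}

We now turn to saturation provers with an induction rule, such as those of \cite{Cru17,RV19}. Hetzl and Vierling \cite{HV23} model them as sound clausal calculi that may at any time add the Skolemized clause form of an induction axiom. The induction formula may contain Skolem symbols introduced earlier. Theorem~\ref{thm:main} does not apply to this situation, because the language grows.

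For a theory $U$ in a language $L$, let $L^+$ add a function symbol $f_\varphi$ for each $L$ formula $\varphi(\vec x,y)$, and let $U^+$ add the \emph{Skolem axioms}
\[
\forall\vec x\,\bigl(\exists y\,\varphi(\vec x,y)\to\varphi(\vec x,f_\varphi(\vec x))\bigr).
\]
Let $L^\omega$ be the union of $L,L^+,L^{++},\dots$, and let $\mathrm{Sk}$ be the set of all Skolem axioms added on the way. Every clause that a prover of the above kind derives from $R$ follows from $R+\mathrm{Sk}+\IND(L^\omega)$. We use the following theorem of Winkler \cite{Win75}; see also \cite{KR18}.

\begin{thm}[Winkler]\label{thm:winkler}
If $U$ is model complete and eliminates $\exists^\infty$, then $U^+$ has a model companion $U'$, and $U'$ eliminates $\exists^\infty$.
\end{thm}

Thus $U'$ is model complete, and every model of $U^+$ embeds into a model of $U'$. Since $U$ is model complete, $U^+$ has $\forall\exists$ axioms, and so $U'\vdash U^+$. We need a property that implies induction and passes from $U$ to $U'$. Call a tuple in an extension of $M$ \emph{fresh} if none of its entries lies in $M$.

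\begin{defi}
A theory $U\supseteq T_0$ is \emph{mixing} if the following holds. Let $M\models U$, and let $\varphi_1,\varphi_2$ be formulas with constants from $M$, each satisfied by a nonempty fresh tuple in some elementary extension of $M$. Then some elementary extension of $M$ contains fresh tuples $\vec e_1$ and $\vec e_2$ that satisfy $\varphi_1$ and $\varphi_2$, respectively, that have no entry in common, and whose first entries $b_1,b_2$ satisfy $b_2=\s^m b_1$ for some $m\in\NN$.
\end{defi}

\begin{lem}\label{lem:mixind}
A mixing theory proves all induction axioms of its language.
\end{lem}

\begin{proof}
Let $X$ be a definable subset of a model that contains $0$ and is closed under $\s$. Suppose that $a\notin X$. Then $X$ contains $\NN$, the element $a$ is nonstandard, and no $a-n$ lies in $X$. So both $X$ and its complement are infinite, and both have fresh elements in an elementary extension. Mixing gives an elementary extension with $b_1\in X$ and $\s^m b_1\notin X$. But $X$ is closed under $\s$ there as well.
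\end{proof}

\begin{lem}\label{lem:mixbase}
The theory $T_K$ is mixing.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:qe} we may assume that $\varphi_1$ and $\varphi_2$ are quantifier-free. For $i=1,2$ let $\vec e_i$ be a fresh solution of $\varphi_i$, with first entry $b_i$. Let $A_i$ be the substructure consisting of $M$ and the blocks of the entries of $\vec e_i$. Consider the tuples outside $M^K$ that occur as arguments of $\B$ in $\varphi_i(\vec e_i)$. Let $E_i^+$ consist of those that lie in $\B$, and $E_i^-$ of the others.

Choose $w$ such that all entries of $\vec e_i$ and of tuples in $E_i^+\cup E_i^-$ that lie in the block of $b_i$ are within distance $w$ of $b_i$. Let $F$ be the set of entries of tuples in $E_1^-$ that lie in $M$. By Lemma~\ref{lem:orbit}(3) there is an $n_1$ such that $h^n\vec t$ is $2w$-scattered over $F$ for all $\vec t\in E_2^+$ and $n\ge n_1$. Put $m=2w+Kn_1+1$.

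Glue the $\{\Z,\s,\p\}$ reducts of $A_1$ and $A_2$ along $M$, and identify the blocks of $b_1$ and $b_2$ with one block $Z$ in such a way that $b_2=b_1+m$. Call the result $A$. Interpret $\B$ in $A$ by the relation $\B$ of $M$ together with the $h$-orbits of the tuples in $E_1^+\cup E_2^+$. By Lemma~\ref{lem:orbit}(2), $A$ is a model of $T_0+C_K$ that extends $M$. The tuples $\vec e_1$ and $\vec e_2$ have no entry in common, since $m>2w$.

We claim that $h^n\vec t\neq\vec u$ for all $\vec t\in E_i^+$, $\vec u\in E_j^-$ and $n\in\NN$. For $i=j$ this holds because it holds in $A_i$. Suppose that $i\neq j$ and $h^n\vec t=\vec u$. Then all entries of $\vec u$ lie in $M\cup Z$, and at least one lies in $Z$. We apply Lemma~\ref{lem:orbit}(2) to this entry.
\begin{itemize}
\item If $i=1$, the entry is at most $b_1+w$ and at least $b_2-w$. This is impossible.
\item If $i=2$, the entry is at most $b_1+w$ and at least $b_2-w-Kn$. So $n>n_1$, and $\vec u$ is $2w$-scattered over $F$. Then no entry of $\vec u$ lies in $M$. Hence all $K\ge2$ entries are within distance $w$ of $b_1$, which contradicts that $\vec u$ is $2w$-scattered.
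\end{itemize}
It follows that $\varphi_1(\vec e_1)$ and $\varphi_2(\vec e_2)$ hold in $A$. By Lemma~\ref{lem:embed}, $A$ embeds into a model of $T_K$. By quantifier elimination this model is an elementary extension of $M$.
\end{proof}

\begin{lem}\label{lem:mixstep}
If $U$ is model complete, eliminates $\exists^\infty$ and is mixing, then $U'$ is mixing.
\end{lem}

\begin{proof}
Let $L$ be the language of $U$, let $M\models U'$, and let $\varphi_i$ have a fresh solution in an elementary extension $M_i$, for $i=1,2$. Since $U'$ is model complete, we may assume that $\varphi_i$ is existential. After unnesting the Skolem terms, its matrix is the conjunction of an $L$ formula $\theta_i$ and of equations $f_\chi(\vec u)=v$, where $\vec u$ and $v$ are variables or constants from $M$.

Fix witnesses in $M_i$ for the existential quantifiers. Treat those in $M$ as constants, and append the others to the given solution. This yields a fresh tuple $\vec e_i$. An equation whose arguments $\vec u$ are all constants has its value in $M$ and holds in every extension of $M$, so we disregard it. We strengthen $\theta_i$ by two kinds of $L$ formulas, which are true of $\vec e_i$:
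\begin{itemize}
\item all equalities and inequalities that hold between the entries of $\vec e_i$ and the constants used;
\item the formula $\exists y\,\chi(\vec u,y)\to\chi(\vec u,v)$ for each remaining equation $f_\chi(\vec u)=v$.
\end{itemize}

Since $U$ is mixing, there is an elementary extension $M^*$ of the $L$ reduct of $M$ with fresh solutions $\vec e_1^{\,*},\vec e_2^{\,*}$ of $\theta_1,\theta_2$ as required in the definition. We interpret the Skolem symbols in $M^*$ as follows. On tuples from $M$ we keep their values. On the argument tuples of the remaining equations we use the values that these equations prescribe. Everywhere else we choose values that satisfy the Skolem axioms.

The prescriptions are consistent. Those for a single $i$ are consistent because $\vec e_i^{\,*}$ has the same equality pattern as $\vec e_i$. Those for different $i$ concern different argument tuples, because each such tuple contains a fresh entry and the two solutions have no entry in common. By the choice of $\theta_i$, the prescribed values satisfy the Skolem axioms.

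So $M^*$ is a model of $U^+$ that extends $M$. Embed it into a model $M^{**}$ of $U'$. Then $M^{**}$ is an elementary extension of $M$, since $U'$ is model complete. The formulas $\theta_i$ remain true in $M^{**}$, since $U$ is model complete, and the equations remain true as well. Hence $M^{**}$ contains the required solutions of $\varphi_1$ and $\varphi_2$.
\end{proof}

\begin{thm}\label{thm:skolem}
For every $K\ge2$ we have $T_0+\mathrm{Sk}+\IND(L_K^\omega)\nvdash\neg H_K(\vec\eta)$.
\end{thm}

\begin{proof}
Let $U_0=T_K$ and $U_{n+1}=U_n'$. By Proposition~\ref{prop:qe}, Theorem~\ref{thm:winkler} and Lemmas~\ref{lem:mixbase} and~\ref{lem:mixstep}, every $U_n$ is model complete, eliminates $\exists^\infty$ and is mixing. Every $U_n$ is consistent and $U_{n+1}\vdash U_n^+$, so their union is consistent. The union proves $T_0$, $\mathrm{Sk}$ and $\exists\vec\eta\,H_K(\vec\eta)$. By Lemma~\ref{lem:mixind} it also proves $\IND(L_K^\omega)$.
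\end{proof}

So no saturation prover of the kind described above refutes the clause set $H_2$, whichever induction formulas it tries. A cycle with two parameters refutes it at once.

\section{Conclusion}

We have answered the question of how cycles with several parameters relate to induction. Without copying they amount to nested inductions and are simulated by $\forall_2$ induction. With copying, $k+1$ parameters are beyond all true schemata of arity $k$, and two parameters are beyond induction with Skolem symbols. In particular, the gap between cyclic and inductive proofs found by Berardi and Tatsuta cannot be closed by finitely many sound schemata. Cycles are not complete either, since they miss a simple fact about two unary predicates.

The examples on both sides become easy once the order of the natural numbers is added to the language. For the design of provers this suggests that introducing auxiliary relations by recursion can matter more than enlarging the stock of induction rules or lemmas.

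Several questions remain. Our hydras use predicates of growing arity. We do not know whether there is a single finite language in which no finite set of true schemata simulates all cycles. We have also not determined whether the hierarchy of Corollary~\ref{cor:hierarchy} stays strict when the formulas of a cycle may contain Skolem symbols. Finally, it would be interesting to know for which expansions of $(\NN,0,\s)$, used as a background theory, induction simulates all cycles, and whether these are exactly the expansions in which the order is definable.

\begin{thebibliography}{BGP12}

\bibitem[BGP12]{BGP12} J.~Brotherston, N.~Gorogiannis, and R.~L. Petersen. A generic cyclic theorem prover. In \emph{APLAS 2012}, LNCS 7705. Springer, 2012.

\bibitem[BLO26]{BLO26} S.~Berardi, U.~de'Liguoro, and D.~Osorio-Valencia. Global trace condition for injective transition graphs. arXiv:2611.04788, 2026.

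\bibitem[BS11]{BS11} J.~Brotherston and A.~Simpson. Sequent calculi for induction and infinite descent. \emph{Journal of Logic and Computation}, 21(6), 2011.

\bibitem[BSS25]{BSS25} L.~D. Beklemishev, D.~S. Shamkanov, and I.~N. Smirnov. Fragments of arithmetic and cyclic proofs. arXiv:2502.06639, 2025.

\bibitem[BT17]{BT17} S.~Berardi and M.~Tatsuta. Equivalence of inductive definitions and cyclic proofs under arithmetic. In \emph{LICS 2017}. IEEE, 2017.

\bibitem[BT19]{BT19} S.~Berardi and M.~Tatsuta. Classical system of Martin-L\"of's inductive definitions is not equivalent to cyclic proofs. \emph{Logical Methods in Computer Science}, 15(3), 2019. arXiv:1712.09603.

\bibitem[CP98]{CP98} Z.~Chatzidakis and A.~Pillay. Generic structures and simple theories. \emph{Annals of Pure and Applied Logic}, 95, 1998.

\bibitem[Cru17]{Cru17} S.~Cruanes. Superposition with structural induction. In \emph{FroCoS 2017}, LNCS 10483. Springer, 2017.

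\bibitem[Das20]{Das20} A.~Das. On the logical complexity of cyclic arithmetic. \emph{Logical Methods in Computer Science}, 16(1), 2020.

\bibitem[Fag76]{Fag76} R.~Fagin. Probabilities on finite models. \emph{Journal of Symbolic Logic}, 41(1), 1976.

\bibitem[GO26]{GO26} L.~Grotenhuis and D.~Otten. A direct translation from abstract cyclic proofs to inductive proofs. arXiv:2602.12054, 2026.

\bibitem[Gro96]{Gro96} M.~Grohe. Arity hierarchies. \emph{Annals of Pure and Applied Logic}, 82, 1996.

\bibitem[HV20]{HV20} S.~Hetzl and J.~Vierling. Clause set cycles and induction. \emph{Logical Methods in Computer Science}, 16(4:11), 2020.

\bibitem[HV22]{HV22} S.~Hetzl and J.~Vierling. Unprovability results for clause set cycles. \emph{Theoretical Computer Science}, 935, 2022.

\bibitem[HV23]{HV23} S.~Hetzl and J.~Vierling. Induction and Skolemization in saturation theorem proving. \emph{Annals of Pure and Applied Logic}, 174(1), 2023. arXiv:2105.07734.

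\bibitem[KP13]{KP13} A.~Kersani and N.~Peltier. Combining superposition and induction: a practical realization. In \emph{FroCoS 2013}, LNCS 8152. Springer, 2013.

\bibitem[KR18]{KR18} A.~Kruckman and N.~Ramsey. Generic expansion and Skolemization in NSOP$_1$ theories. \emph{Annals of Pure and Applied Logic}, 169(8), 2018.

\bibitem[LJB01]{LJB01} C.~S. Lee, N.~D. Jones, and A.~M. Ben-Amram. The size-change principle for program termination. In \emph{POPL 2001}. ACM, 2001.

\bibitem[Par73]{Par73} R.~Parikh. Some results on the length of proofs. \emph{Transactions of the American Mathematical Society}, 177, 1973.

\bibitem[RV19]{RV19} G.~Reger and A.~Voronkov. Induction in saturation-based proof search. In \emph{CADE 27}, LNCS 11716. Springer, 2019.

\bibitem[SD03]{SD03} C.~Sprenger and M.~Dam. On the structure of inductive reasoning: circular and tree-shaped proofs in the $\mu$-calculus. In \emph{FoSSaCS 2003}, LNCS 2620. Springer, 2003.

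\bibitem[Sim17]{Sim17} A.~Simpson. Cyclic arithmetic is equivalent to Peano arithmetic. In \emph{FoSSaCS 2017}, LNCS 10203. Springer, 2017.

\bibitem[Win75]{Win75} P.~M. Winkler. Model-completeness and Skolem expansions. In \emph{Model Theory and Algebra}, Lecture Notes in Mathematics 498. Springer, 1975.

\end{thebibliography}

\end{document}
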